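\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\Mb}{\dot M^{s,p}_{\rm ball}}
\newcommand{\Db}{\mathcal D^s_{\rm ball}}
\newcommand{\cw}{\mathcal W}
\newcommand{\cc}{\mathcal C}
\newcommand{\cj}{\mathcal J}
\newcommand{\cm}{\mathcal M}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Haj\l asz-Sobolev Extension via Chains of Whitney Cubes
\footnotetext{{\it Mathematics Subject Classification:} 46E35.
\endgraf {\it Key words and phases:} Haj\l asz-Sobolev space, extension domain,
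weak cigar domain, slice property, Whitney cube, hole filling.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives short proofs of Zhou's geometric criteria for Haj\l asz-Sobolev
extension and imbedding domains. In particular, a bounded weak $\alpha$-cigar domain
in $\rn$ is shown to be an $\Mb$-extension domain for $s\in(\alpha,1]$ and all finite
$p\ge(n-\alpha)/(s-\alpha)$, the endpoint included, and the converse is proved under
the slice property. A counting argument on chains of Whitney cubes replaces
Shvartsman's self-improvement theorem, and the extension is given by a single average.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain and put
$d(x)=\dist(x,\partial\Omega)$. We are concerned with two questions about functions of
a given smoothness on $\Omega$: whether they extend to $\rn$ with control of the norm,
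and whether they satisfy the H\"older estimate that such an extension would give.
The geometric conditions that enter the answers are defined in Section 2.

For classical Sobolev spaces these questions have a long history. Gehring and Martio
showed that $W^{1,n}$-extension domains have the LLC property \cite{gm2} (see also
\cite{k90}), and that weak $\alpha$-cigar domains are the extension domains for locally
$\alpha$-H\"older functions \cite{gm1}. For $p>n$ and $\alpha=(p-n)/(p-1)$, Buckley and
Koskela \cite{bk} proved that the weak $\alpha$-cigar condition implies the H\"older
imbedding of $\dot W^{1,p}(\Omega)$, and is equivalent to it under the slice property.
Koskela \cite{k98} obtained extension for every exponent larger than $p$. The exponent
$p$ itself was reached by Shvartsman \cite{s10}; see also \cite{sz} for planar domains.

Zhou \cite{z} carried this theory over to spaces defined by Haj\l asz's inequality \cite{h}
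\begin{equation}\label{haj}
|u(x)-u(y)|\le|x-y|^s[g(x)+g(y)].
\end{equation}

\begin{defn}
Let $s\in(0,1]$, $p\in[1,\infty]$, and let $u$ be measurable on $\Omega$. A measurable
function $g\ge0$ belongs to $\Db(u)$ if \eqref{haj} holds for all $x,y\in\Omega$ outside
a null set such that $|x-y|<d(x)/2$. The space $\Mb(\Omega)$ consists of those $u$ for
which $\|u\|_{\Mb(\Omega)}=\inf_{g\in\Db(u)}\|g\|_{L^p(\Omega)}$ is finite. Dropping the
restriction on $|x-y|$ gives $\mathcal D^s(u)$ and the spaces $\dot M^{s,p}(\Omega)$
and $\dot M^{s,p}(\rn)$.
\end{defn}

We call $\Omega$ an \emph{$\Mb$-extension domain} if each $u\in\Mb(\Omega)$ has an
extension whose $\dot M^{s,p}(\rn)$-norm is at most $C\|u\|_{\Mb(\Omega)}$. For $p>n/s$
we call it an \emph{$\Mb$-imbedding domain} if $\Mb(\Omega)$ imbeds into
$\dot M^{s-n/p,\infty}(\Omega)$, that is, if continuous representatives satisfy
$$|u(x)-u(y)|\le C|x-y|^{s-n/p}\|u\|_{\Mb(\Omega)},\qquad x,y\in\Omega.$$

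Our purpose is to give simpler proofs of the three theorems of \cite{z}, whose numbering
we keep. The first treats the critical exponent.

\begin{thm}\label{t1}
Let $s\in(0,1]$. Every bounded $\dot M^{s,n/s}_{\rm ball}$-extension domain has the LLC property.
\end{thm}

The second is the main one.

\begin{thm}\label{t2}
Let $\Omega\subset\rn$ be a bounded domain.

{\rm(i)} Suppose that $\Omega$ is a weak $\alpha$-cigar domain, $0<\alpha<1$.
If $\alpha<s\le1$ and $(n-\alpha)/(s-\alpha)\le p<\infty$, then $\Omega$ is both an
$\Mb$-extension domain and an $\Mb$-imbedding domain.

{\rm(ii)} Suppose that $\Omega$ has the slice property and is an $\Mb$-extension or an
$\Mb$-imbedding domain, where $0<s\le1$ and $n/s<p<\infty$. Then $\Omega$ is a weak
$\alpha$-cigar domain whenever $(sp-n)/(p-1)\le\alpha\le1$.
\end{thm}

The slice property holds for quasiconformal images of uniform domains \cite{bk}. These
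include the bounded finitely connected planar domains, by Koebe's uniformization by circle
domains. Also, $\dot M^{s,p}(\rn)$ is the Triebel-Lizorkin space $\dot F^s_{p,\infty}(\rn)$
for $0<s<1$ and $1<p\le\infty$ \cite{y,kyz}. As in \cite{z}, Theorem \ref{t2} therefore
has the following consequence, in which the case $s=\alpha$, $p=\infty$ is the theorem
of \cite{gm1} quoted above.

\begin{cor}
Let $0<\alpha<1$. A bounded finitely connected planar domain, or any bounded domain with
the slice property, is a weak $\alpha$-cigar domain if and only if
$\dot F^s_{p,\infty}(\rn)|_\Omega=\Mb(\Omega)$, with equivalent norms, for some
(equivalently, every) $s\in[\alpha,1)$ and $p=(n-\alpha)/(s-\alpha)$.
\end{cor}

The third theorem is a self-improvement property.

\begin{thm}\label{t3}
A bounded weak $\alpha$-cigar domain with the slice property, $0<\alpha<1$, is a weak
$\beta$-cigar domain for some $\beta\in(0,\alpha)$. Thus Theorem {\rm\ref{t2}(i)}
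applies to it with $\beta$ in place of $\alpha$.
\end{thm}

The difficult point in Theorem \ref{t2} is the endpoint $p=(n-\alpha)/(s-\alpha)$. The
proof in \cite{z} quotes Shvartsman's weak self-improvement theorem \cite[Theorem 1.4]{s10},
which rests on a reverse H\"older inequality for $m$-adic $A_1$-weights. It then passes
through several equivalent forms of the imbedding, the measure density condition and the
extension theorem of \cite{hkt}. None of these is used here. We take a chain of Whitney
cubes that almost minimizes $\sum(\diam Q)^\alpha$ and observe that, in any block of
consecutive cubes, the largest cube carries a fixed fraction of the sum. This gives
geometric decay across scales (Lemma \ref{key}), hence a Morrey inequality with an
exponent $q<p$, and then the extension by formula \eqref{ext}. The only substantial
outside tool in the proofs of the three theorems is the Hardy-Littlewood maximal theorem.

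Several ideas are borrowed. The use of almost minimizers, and of two exponents with an
error that disappears in the limit, is due to Shvartsman \cite{s10} and was followed in
\cite{z}. The iteration in Lemma \ref{key} is Widman's hole filling \cite{w}. Formula
\eqref{ext} is a variant of Whitney's operator; for the use of that operator together
with a Morrey inequality of smaller exponent, see \cite{s13}. The test function for
Theorem \ref{t2}(ii) goes back to \cite{bk,bs}; Lemma \ref{grad} lets us estimate it
without the vector-valued maximal inequality used in \cite{z}. Theorem \ref{t1} is proved
by the capacity method of \cite{gm2,k90,hk,z}, arranged so that one statement about
annuli gives both halves of the LLC property. Sections 3 and 4 are independent of each other.

\section{Preliminaries}

We write $X\ls Y$ if $X\le CY$, where $C$ depends only on $n$, the exponents and the
constants in the hypotheses on $\Omega$, and $X\sim Y$ if $X\ls Y\ls X$. The symbols
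$u_B$, $p'$ and $\cm$ denote the mean of $u$ over $B$, the conjugate exponent and the
Hardy-Littlewood maximal operator. Before $\cm$ is applied, functions are extended by zero.

\begin{defn}
$\Omega$ has the \emph{LLC property} if, for some $b\in(0,1]$ and all $z\in\rn$, $r>0$,
any two points of $\Omega\cap B(z,r)$ are joined by a curve in $\Omega\cap B(z,r/b)$, and
any two points of $\Omega\setminus B(z,r)$ by a curve in $\Omega\setminus B(z,br)$.
\end{defn}

\begin{defn}
For $\alpha\in(0,1]$, $\Omega$ is a \emph{weak $\alpha$-cigar domain} if, for some $C$,
any $x,y\in\Omega$ are joined by a rectifiable curve $\gamma\subset\Omega$ with
$\int_\gamma d^{\alpha-1}\,|dz|\le C|x-y|^\alpha$.
\end{defn}

\begin{defn}\label{slice}
$\Omega$ has the \emph{slice property} if there is $C_0\ge1$ such that for all
$x,y\in\Omega$ there are a curve $\gamma\subset\Omega$ joining them and disjoint nonempty
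open sets $S_0,\dots,S_j\subset\Omega$, of diameters $r_0,\dots,r_j$, such that
\begin{itemize}
\item[(S1)] $B(x,d(x)/C_0)\subset S_0$, $B(y,d(y)/C_0)\subset S_j$,
$r_0\le C_0d(x)$ and $r_j\le C_0d(y)$;
\item[(S2)] for $0<i<j$, every rectifiable curve from $x$ to $y$ in $\Omega$ has length
at least $r_i/C_0$ in $S_i$;
\item[(S3)] every $z\in\gamma$ lies in some $\overline{S_i}$ with $r_i\le C_0d(z)$.
\end{itemize}
\end{defn}

These conditions follow from items (ii)--(iv) of \cite[Definition 2.4]{z}, and they are
all that we need. Closures are allowed in (S3) so that $\gamma$ can pass from one slice
to the next. See also Remark \ref{wslice}.

\medskip
\noindent{\bf Whitney cubes.} Write $\ell(Q)=\diam Q$. Let $\cw$ be the family of maximal
closed dyadic cubes $Q$ with $\dist(Q,\rn\setminus\Omega)\ge10\,\ell(Q)$. These cubes cover
$\Omega$, have disjoint interiors, and satisfy $10\,\ell(Q)\le d\le22\,\ell(Q)$ on $Q$.
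Hence \emph{the diameters of two intersecting cubes of $\cw$ differ by at most a factor $2$}.
Let $Q^*$ be the ball of radius $\ell(Q)$ concentric with $Q$. Then $d\sim\ell(Q)$ on $Q^*$,
and the balls $Q^*$ have bounded overlap.

A \emph{chain} is a finite sequence of distinct cubes of $\cw$ in which consecutive cubes
intersect. The cubes that meet a curve in $\Omega$ are finite in number, and any two of
them are joined by a chain of such cubes. We set
$$m_\alpha(\cc)=\sum_{Q\in\cc}\ell(Q)^\alpha.$$

\begin{lem}\label{chain}
If $\Omega$ is a weak $\alpha$-cigar domain, there is $A\ge1$ such that any $P,P'\in\cw$
are joined by a chain $\cc$ with $m_\alpha(\cc)\le A[\diam(P\cup P')]^\alpha$.
\end{lem}

\begin{proof}
Join the centers of $P$ and $P'$ by a curve $\gamma$ as in the cigar condition, and take
a chain of cubes $Q$ that meet $\gamma$. If $\gamma\not\subset Q^*$, then $\gamma$ has length
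at least $\ell(Q)/2$ in $Q^*$, so $\ell(Q)^\alpha\ls\int_{\gamma\cap Q^*}d^{\alpha-1}|dz|$.
By bounded overlap these terms have sum $\ls[\diam(P\cup P')]^\alpha$. For the remaining
cubes, $Q^*$ contains the center of $P$. There are boundedly many of them, and each has
$\ell(Q)\sim\ell(P)$.
\end{proof}

\noindent{\bf Two pointwise estimates.} Suppose that \eqref{haj} holds, outside a null set,
on a ball or cube $B$, and that $g\in L^q(B)$ with $q>n/s$. Then $u$ has a continuous
representative on $B$, and
\begin{equation}\label{morrey}
\osc_Bu\ls(\diam B)^{s-n/q}\|g\|_{L^q(B)}.
\end{equation}
Indeed, for $z\in B$ let $B_k=z+2^{-k}(B-z)$. Averaging \eqref{haj} gives
$|u_{B_k}-u_{B_{k+1}}|\ls(2^{-k}\diam B)^{s-n/q}\|g\|_{L^q(B)}$, and we sum over $k\ge0$ at
Lebesgue points $z$. If $g\in\Db(u)$, then \eqref{morrey} applies on each $Q\in\cw$ and on
each ball $B(x,r)$ with $r\le d(x)/5$. We always use the continuous representative.
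Applied on balls of $\rn$, \eqref{morrey} shows that for $p>n/s$ \emph{every
$\Mb$-extension domain is an $\Mb$-imbedding domain}.

The second estimate is a weighted form of the usual one for $s=1$.

\begin{lem}\label{grad}
Let $u$ be locally Lipschitz in $\Omega$, $s\in(0,1]$ and $h=d^{1-s}|\nabla u|$. Then
$C\cm h\in\Db(u)$ for some $C=C(n)$. Hence $\|u\|_{\Mb(\Omega)}\ls\|h\|_{L^p(\Omega)}$ for $p>1$.
\end{lem}

\begin{proof}
Let $0<r=|x-y|<d(x)/2$ and $B=B(x,r)$. On $B$ we have $d>r$, so $|\nabla u|\le r^{s-1}h$.
For $z\in\{x,y\}$, integration along the segments from $z$ to the points of $B$ gives
$$|u(z)-u_B|\ls\int_B\frac{|\nabla u(\xi)|}{|z-\xi|^{n-1}}\,d\xi
\le r^{s-1}\int_{B(z,2r)}\frac{h(\xi)}{|z-\xi|^{n-1}}\,d\xi\ls r^s\cm h(z).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{t1}}

Put $p=n/s\ge2$. Say that a set \emph{crosses} the annulus $\{a<|x-z|<b\}$ if it meets
every sphere $\partial B(z,t)$ with $a<t<b$.

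\begin{lem}\label{annulus}
If $\Omega$ is an $\dot M^{s,n/s}_{\rm ball}$-extension domain, there is $\Lambda>1$ such
that each annulus $D=\{a<|x-z|<\Lambda a\}$ is crossed by at most one component of $\Omega\cap D$.
\end{lem}

\begin{proof}
Write $\Lambda=e^{6L}$ with $L\ge1$, take $z=0$, and let $R=e^{3L}a$. Suppose that two
components $U\ne V$ cross $D$. We show that $L\ls1$. No sphere $\partial B(0,t)\subset D$
lies in $\Omega$, since it is connected and meets both $U$ and $V$. Thus $d(x)\le2|x|$ on $U$.
The function
$$u(x)=\chi_U(x)\min\Big\{1,\ \Big(2-\frac1L\Big|\log\frac{|x|}R\Big|\Big)_+\Big\}$$
is locally Lipschitz in $\Omega$, and $d^{1-s}|\nabla u|\le2L^{-1}|x|^{-s}\chi_D$. By
Lemma \ref{grad}, $u$ has an extension $f$ with some $g\in\mathcal D^s(f)$ satisfying
$\int_\rn g^p\ls L^{1-p}$.

Let $H(t)=\int_{\partial B(0,t)}g^p$ for $t>0$. Given $t\in(R,2R)$, choose $x\in U$ and
$y\in V$ with $|x|=|y|=t$. Then $f=1$ near $x$ and $f=0$ near $y$. Use \eqref{haj} to compare
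the means of $f$ over $B(x,R)$ and $B(y,R)$, and over successive dyadic balls about $x$
and about $y$. Since $sp=n$, we get
$$1\ls\sum_{\zeta\in\{x,y\}}\sum_{k\ge0}\|g\|_{L^p(B(\zeta,2^{-k}R))}
\ls\sum_{k\ge0}\Big(\int_{t-2^{-k}R}^{t+2^{-k}R}H\Big)^{1/p}\ls[R\,\cm H(t)]^{1/p}.$$
So $\cm H\gtrsim1/R$ on an interval of length $R$. The weak $(1,1)$ inequality on the line
yields $1\ls\|H\|_{L^1}\ls L^{1-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $D$ be as in Lemma \ref{annulus}, and take a curve in $\Omega$ with both ends in
$B(z,a)$. If it reaches $\partial B(z,\Lambda a)$, it has a subarc in $D$ that crosses $D$
just before its first visit to this sphere, and another just after its last visit.
The two subarcs lie in the same component of $\Omega\cap D$. Joining them within that
component gives a curve in $\Omega\cap B(z,\Lambda a)$ with the same ends. Exchanging
the roles of the two boundary spheres, we see that points of $\Omega\setminus B(z,\Lambda a)$
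are joined in $\Omega\setminus B(z,a)$. This is the LLC property with $b=1/\Lambda$.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

We begin with the counting argument on which Theorem \ref{t2}(i) rests.

\begin{lem}\label{key}
Let $\Omega$ be a weak $\alpha$-cigar domain, $0<\alpha<1$. There is $\beta\in(0,\alpha)$
with the following property. Let $P,P'\in\cw$, $r=\diam(P\cup P')$, and
$\eta=2^{-k}\ell(P)$ with $k\in\mathbb N$. Then some chain $\cc$ from $P$ to $P'$ satisfies
\begin{equation}\label{three}
\sum_{Q\in\cc}\ell(Q)\ls r,\qquad
\sum_{\substack{Q\in\cc\\ \ell(Q)>\eta}}\ell(Q)^\beta\ls r^\beta,\qquad
\sum_{\substack{Q\in\cc\\ \ell(Q)\le\eta}}\ell(Q)^\alpha\ls r^\beta\eta^{\alpha-\beta},
\end{equation}
with constants independent of $P$, $P'$ and $\eta$.
\end{lem}

\begin{proof}
Choose a chain $\cc$ from $P$ to $P'$ for which $m_\alpha(\cc)$ is within $\eta^\alpha$ of
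the infimum over all such chains. By Lemma \ref{chain},
$\sum_\cc\ell(Q)\le m_\alpha(\cc)^{1/\alpha}\ls r$. In particular, the largest diameter $T$
in $\cc$ satisfies $\eta\le T\ls r$.

Fix $t\in\{T,T/2,T/4,\dots,\eta\}$, and let $\cj$ be a maximal block of consecutive cubes
of $\cc$ with diameters at most $t$. Then $\cj$ contains a cube of diameter exactly $t$:
either $\cj=\cc$ and $t=T$, or an end cube of $\cj$ meets a cube of diameter at least $2t$.
Replacing $\cj$ by the chain that Lemma \ref{chain} provides between its end cubes, and
deleting loops, gives another chain from $P$ to $P'$. So, by the choice of $\cc$,
$$m_\alpha(\cj)\le A\Big(\sum_{Q\in\cj}\ell(Q)\Big)^\alpha+\eta^\alpha
\le A\big(t^{1-\alpha}m_\alpha(\cj)\big)^\alpha+t^\alpha.$$
Thus $X=m_\alpha(\cj)/t^\alpha\ge1$ satisfies $X\le(A+1)X^\alpha$, that is,
\begin{equation}\label{block}
m_\alpha(\cj)\le Kt^\alpha,\qquad K=(A+1)^{1/(1-\alpha)}.
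\end{equation}

Let $F(t)$ be the sum of $\ell(Q)^\alpha$ over the cubes of $\cc$ with $\ell(Q)\le t$.
Each block contributes at most $Kt^\alpha$ to $F(t)$, and at least $t^\alpha$ to
$F(t)-F(t/2)$. Hence
$$F(t/2)\le(1-1/K)F(t).$$
Choose $\kappa\in(0,\alpha)$ with $1-1/K\le4^{-\kappa}$, and put $\beta=\alpha-\kappa$.
Since $F(T)\le KT^\alpha$ by \eqref{block}, iteration gives
$F(t)\le KT^\alpha(t/T)^{2\kappa}$ for all the above $t$. The second sum in \eqref{three}
is therefore at most $\sum_tt^{-\kappa}F(t)\ls T^\beta$, and the third is
$F(\eta)\le KT^\beta\eta^\kappa$.
\end{proof}

For $0<\tau<s$, the exponent $p_\tau=(n-\tau)/(s-\tau)$ is larger than $n/s$, increases
strictly with $\tau$, and satisfies
\begin{equation}\label{exp}
s-n/p_\tau=\tau/p_\tau'.
\end{equation}

\begin{prop}\label{improved}
Let $\Omega$, $\alpha$ and $\beta$ be as in Lemma \ref{key}, $s\in(\alpha,1]$ and
$q=p_\beta<p_\alpha$. There is a constant $N$ such that, whenever
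$g\in\Db(u)\cap L^{p_\alpha}(\Omega)$ and $x,y\in\Omega$,
\begin{equation}\label{imp}
|u(x)-u(y)|\ls|x-y|^{s-n/q}\|g\|_{L^q(\Omega\cap B(x,N|x-y|))}.
\end{equation}
\end{prop}

\begin{proof}
If $|x-y|\le d(x)/10$, apply \eqref{morrey} on $B(x,2|x-y|)$. Otherwise, cubes $P\ni x$ and
$P'\ni y$ of $\cw$ satisfy $r=\diam(P\cup P')\sim|x-y|$. The chain $\cc$ of Lemma \ref{key}
then lies in $B=B(x,N|x-y|)$, with $N$ independent of $\eta$. Apply \eqref{morrey} with
exponent $q$ on the cubes with $\ell(Q)>\eta$, and with exponent $p_\alpha$ on the others.
By \eqref{exp}, H\"older's inequality and \eqref{three},
\begin{align*}
|u(x)-u(y)|\le\sum_{Q\in\cc}\osc_Qu
&\ls\sum_{\ell(Q)>\eta}\ell(Q)^{\beta/q'}\|g\|_{L^q(Q)}
+\sum_{\ell(Q)\le\eta}\ell(Q)^{\alpha/p_\alpha'}\|g\|_{L^{p_\alpha}(Q)}\\
&\ls r^{\beta/q'}\|g\|_{L^q(\Omega\cap B)}
+(r^\beta\eta^{\alpha-\beta})^{1/p_\alpha'}\|g\|_{L^{p_\alpha}(\Omega)}.
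\end{align*}
Let $\eta\to0$ and recall that $\beta/q'=s-n/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(i)}]
Let $p\ge p_\alpha$ and $g\in\Db(u)\cap L^p(\Omega)$. Since $\Omega$ is bounded,
Proposition \ref{improved} applies. In particular $u$ is uniformly continuous, so it extends
continuously to $\overline\Omega$. Put $G=[\cm(g^q)]^{1/q}$. As $q<p$, the maximal theorem
gives $\|G\|_{L^p(\rn)}\ls\|g\|_{L^p(\Omega)}$. By \eqref{imp}, the oscillation of $u$ on
$\overline\Omega\cap B(z,R)$ is $\ls R^sG(z)$ for all $z\in\rn$ and $R>0$.

Let $\delta(z)=\dist(z,\Omega)$. Let $\pi:\rn\to\overline\Omega$ be a Borel nearest-point
map (take the lexicographically first nearest point), and set $v=u\circ\pi$.
If $R\ge\delta(z)$, then $\pi$ maps $B(z,R)$ into $B(z,3R)$. Thus
\begin{equation}\label{oscv}
\osc_{B(z,R)}v\ls R^sG(z)\qquad\text{for }R\ge\delta(z).
\end{equation}
Define
\begin{equation}\label{ext}
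Eu(z)=\frac1{|B(0,1)|}\int_{B(0,1)}v(z+\delta(z)\xi)\,d\xi,\qquad z\in\rn.
\end{equation}
The operator $E$ is linear, and $Eu=u$ on $\Omega$.

Let $z\ne w$, $h=|z-w|$ and $R=\delta(z)+2h$. Both $Eu(z)$ and $Eu(w)$ are averages of values
taken by $v$ in $B(z,R)$. If $h\ge\delta(z)/2$, then $R\le4h$, and \eqref{oscv} gives
\begin{equation}\label{final}
|Eu(z)-Eu(w)|\ls h^sG(z).
\end{equation}
If $h<\delta(z)/2$, let $\varphi_z$ and $\varphi_w$ be the indicator functions of
$B(z,\delta(z))$ and $B(w,\delta(w))$, normalized to have integral $1$. Both balls lie between
$B(z,\delta(z)-2h)$ and $B(z,\delta(z)+2h)$, so $\|\varphi_z-\varphi_w\|_{L^1}\ls h/\delta(z)$.
Hence
$$|Eu(z)-Eu(w)|=\Big|\int(\varphi_z-\varphi_w)(v-v(z))\Big|
\ls\frac h{\delta(z)}\,\delta(z)^sG(z)\le h^sG(z),$$
and \eqref{final} holds again. A constant multiple of $G$ thus belongs to $\mathcal D^s(Eu)$,
so $\|Eu\|_{\dot M^{s,p}(\rn)}\ls\|g\|_{L^p(\Omega)}$. This proves the extension property,
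and the imbedding follows as noted after \eqref{morrey}.
\end{proof}

For the converse we need the imbedding only for bounded $g$.

\begin{prop}\label{converse}
Let $\Omega$ have the slice property, $s\in(0,1]$, $p\in(n/s,\infty)$ and
$\tau=(sp-n)/(p-1)$. Suppose that
\begin{equation}\label{hyp}
|u(x)-u(y)|\ls|x-y|^{s-n/p}\|g\|_{L^p(\Omega)},\qquad x,y\in\Omega,
\end{equation}
whenever $u$ is continuous and $g\in\Db(u)$ is bounded. Then $\Omega$ is a weak
$\alpha$-cigar domain for every $\alpha\in[\tau,1]$.
\end{prop}

\begin{proof}
If $|x-y|\le d(x)/2$, the segment $[x,y]$ satisfies the cigar condition. So assume that
$d(x),d(y)\le3|x-y|$, and take $\gamma$ and $S_0,\dots,S_j$ from Definition \ref{slice}.

We first check, as in \cite[Lemma 2.2]{bs}, that
\begin{equation}\label{size}
d\le(C_0+1)r_i\quad\text{on }S_i.
\end{equation}
For $i=0$ and $i=j$ this follows from (S1). Suppose that it fails at $z\in S_i$ with $0<i<j$.
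The closed ball $B=\overline{B(z,r_i)}$ contains $S_i$ and lies in $\Omega$. It does not
contain $x$, since otherwise $|x-z|\le r_i<d(x)/C_0$ and so $z\in S_0$. Likewise $y\notin B$.
As $n\ge2$, the open set $\Omega\setminus B$ is connected, and this contradicts (S2).

Now put
$$\sigma=\sum_{0<i<j}r_i^\tau,\qquad\rho=\sum_{0<i<j}r_i^{\tau-1}\chi_{S_i},\qquad
u(z)=\inf_\lambda\int_\lambda\rho\,|d\zeta|,$$
where $\lambda$ runs over the rectifiable curves from $x$ to $z$ in $\Omega$. Then $u(x)=0$,
and $u(y)\ge\sigma/C_0$ by (S2). We have $|u(z)-u(w)|\le\int_{[z,w]}\rho$ for every segment
$[z,w]\subset\Omega$, so $u$ is locally Lipschitz and $|\nabla u|\le\rho$ almost everywhere.
The function $h=d^{1-s}|\nabla u|$ is bounded. By \eqref{size} and the disjointness of the slices,
$$\|h\|_{L^p(\Omega)}^p\ls\sum_{0<i<j}r_i^{(\tau-s)p+n}=\sigma.$$
Lemma \ref{grad} allows us to take $g=C\cm h$ in \eqref{hyp}. This gives
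$\sigma\ls|x-y|^{\tau/p'}\sigma^{1/p}$, that is,
\begin{equation}\label{sigma}
\sigma\ls|x-y|^\tau.
\end{equation}
Also $r_0,r_j\ls|x-y|$ by (S1).

By (S3) and \eqref{size}, each $Q\in\cw$ that meets $\gamma$ meets some $\overline{S_i}$ with
$\ell(Q)\sim r_i$. By comparison of volumes, each $i$ arises from boundedly many cubes. Hence
there is a chain $\cc$ from a cube containing $x$ to a cube containing $y$ with
$m_\tau(\cc)\ls\sum_{i=0}^jr_i^\tau\ls|x-y|^\tau$. Join $x$ to $y$ by a polygonal path $\Gamma$
with one segment in each cube of $\cc$. For $\alpha\in[\tau,1]$,
$$\int_\Gamma d^{\alpha-1}|dz|\ls m_\alpha(\cc)\le m_\tau(\cc)^{\alpha/\tau}\ls|x-y|^\alpha.\qedhere$$
\end{proof}

\begin{rem}\label{wslice}
The proof of \eqref{sigma} uses only that the sets $S_i$, $0<i<j$, are open and disjoint,
satisfy (S2), and avoid the two balls in (S1). So the weak $\tau$-cigar property also follows
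from \eqref{hyp} under the $\tau$-wslice condition of \cite{bs}. That condition asks for such
sets with $\inf_\lambda\int_\lambda d^{\tau-1}|dz|\ls d(x)^\tau+d(y)^\tau+\sigma$, the infimum
being over curves from $x$ to $y$. It is implied by the slice condition in its original
formulation \cite{bk}; see \cite[Lemma 2.4]{bs} and \cite[Section 2]{bds}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(ii)}]
An extension domain is an imbedding domain, and an imbedding domain satisfies \eqref{hyp}.
Apply Proposition \ref{converse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $s=1$ and $\beta$ from Lemma \ref{key}. Bounded functions on $\Omega$ belong to
$L^{p_\alpha}(\Omega)$, so Proposition \ref{improved} gives \eqref{hyp} with $p=p_\beta$.
For this exponent $\tau=\beta$, and Proposition \ref{converse} applies.
\end{proof}

\end{document}
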